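\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bb}{\mathbf}
\newcommand{\Qs}{\{0,1\}^s}

\begin{document}

\title[Gowers uniformity by pairing cubes]{Gowers uniformity of the Thue-Morse and Rudin-Shapiro sequences by pairing cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

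\begin{abstract}
Konieczny proved that every Gowers norm of the Thue-Morse and Rudin-Shapiro sequences on $\{0,\dots,N-1\}$ is $O(N^{-c})$, with $c>0$ depending on the order. We give a one-page proof which treats both sequences and all $N$ at once. Exchanging two fixed blocks of digits pairs off cubes of opposite sign, and the unpaired cubes are few because their expansions omit a digit.
\end{abstract}

\maketitle

\section{Introduction}

The Thue-Morse sequence $t(n)$ equals $+1$ or $-1$ according as the binary expansion of $n$ contains an even or an odd number of $\mathtt 1$'s. Despite this rigid description, it passes many tests of randomness. Gelfond \cite{Gel} showed that
\[
\sup_{\alpha\in\RR}\Big|\sum_{n<N}t(n)e^{2\pi i\alpha n}\Big|=O(N^{\log 3/\log 4}),
\]
and Mauduit and Rivat showed that the two signs are equally frequent along the squares \cite{MR09} and along the primes \cite{MR10}. The test which concerns us comes from the work of Gowers \cite{Gow} on Szemer\'edi's theorem.

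\begin{definition}
Let $s,N\in\NN$. A \emph{cube} is a vector $\bb x=(x_0,\dots,x_s)\in\ZZ^{s+1}$. Its \emph{edges} are $x_1,\dots,x_s$, and its \emph{vertices} are the numbers $x_0+\omega_1x_1+\dots+\omega_sx_s$ with $\omega\in\Qs$. Let $\Pi(N)$ be the set of cubes with all vertices in $[N]=\{0,\dots,N-1\}$. The $s$-th Gowers norm of a real sequence $f$ is given by
\begin{equation}\label{eq:def}
\norm{f}_{U^s[N]}^{2^s}=\frac1{\abs{\Pi(N)}}\sum_{\bb x\in\Pi(N)}F(\bb x),
\end{equation}
where
\begin{equation}\label{eq:F}
F(\bb x)=\prod_{\omega\in\Qs}f(x_0+\omega_1x_1+\dots+\omega_sx_s).
\end{equation}
\end{definition}

We give a short proof of the two main results of Konieczny \cite{Kon}. The first is the following.

\begin{alphatheorem}[Konieczny]\label{thm:TM}
For each $s\in\NN$ there is $c=c(s)>0$ with $\norm{t}_{U^s[N]}=O(N^{-c})$.
\end{alphatheorem}

The second concerns the Rudin-Shapiro sequence $r(n)$, which equals $+1$ or $-1$ according as the binary expansion of $n$ contains an even or an odd number of (possibly overlapping) blocks $\mathtt{11}$.

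\begin{alphatheorem}[Konieczny]\label{thm:RS}
For each $s\in\NN$ there is $c=c(s)>0$ with $\norm{r}_{U^s[N]}=O(N^{-c})$.
\end{alphatheorem}

The proof in \cite{Kon} places \eqref{eq:def}, for $N$ a power of $2$, in a family of averages indexed by patterns of carries. These obey an approximate recurrence, which defines a random walk on a finite graph. After a study of this graph, the Perron-Frobenius theorem gives the decay, and a decomposition into intervals extends it to all $N$. The Rudin-Shapiro sequence needs a larger graph and a finer decomposition.

Later treatments keep the recurrence. Spiegelhofer \cite[Proposition 3.3]{Spi} proves a variant of Theorem \ref{thm:TM} for the truncated sum of digits, obtaining the decay from two paths in the graph whose weights have opposite signs. Toumi \cite{Tou} treats general bases with an explicit exponent. Recurrences also underlie the extensions to $q$-multiplicative sequences by Fan and Konieczny \cite{FK}, to automatic sequences by Byszewski, Konieczny and M\"ullner \cite{BKM}, and to the Zeckendorf sum of digits by Drmota, M\"ullner and Spiegelhofer \cite{DMS}.

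We instead cancel the terms of \eqref{eq:def} in pairs, by a sign-reversing involution. It changes a block of digits which no carry can enter or leave, so there are no carries to record, and hence no auxiliary averages, recurrence or graph. It also fixes the largest vertex of the cube, so it works for every $N$ directly. No outside result is used, not even the triangle inequality for Gowers norms.

Several ingredients have appeared before. A cube of negative sign whose edges are powers of $2$ is used in \cite[Section 3]{Kon} to find a path in the graph, and our two blocks are the counterpart of Spiegelhofer's two paths. The digits of a cube are separated by runs of zeros in \cite{Kon} and \cite{DMS}, and the reduction to non-negative edges occurs in \cite{FK}. Property \eqref{eq:qm} below is a case of the quasimultiplicativity of Kropf and Wagner \cite{KW}. For one-dimensional averages of quasimultiplicative sequences, cancellation from disjoint blocks of digits is combined in \cite{Kon2}. What we add is the involution, which leads from one negative cube straight to the theorems.

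\subsection*{Notation}
The positive and the non-negative integers are denoted by $\NN$ and $\NN_0$. For $\bb x\in\NN_0^{s+1}$ we put $\abs{\bb x}=x_0+\dots+x_s$, which is the largest vertex of the cube $\bb x$. Constants implied by $O(\cdot)$ and $\ll$ may depend on $s$ and on the sequence.

\section{Thue-Morse sequence}\label{sec:TM}

Fix $s\in\NN$. Only two properties of $t$ will matter, so we work with any sequence $f\colon\NN_0\to\{\pm1\}$ which has them. The first is that $f(m)=-1$ for some $m$. The second is that, for $a,b,k\in\NN_0$,
\begin{equation}\label{eq:qm}
f(a+2^kb)=f(a)f(b)\qquad\text{whenever } 2a<2^k.
\end{equation}
In particular $f(0)=1$ and $f(2^kb)=f(b)$. Applying \eqref{eq:qm} at each vertex, we get for $\bb y,\bb z\in\NN_0^{s+1}$ that
\begin{equation}\label{eq:QM}
F(\bb y+2^k\bb z)=F(\bb y)F(\bb z)\qquad\text{whenever } 2\abs{\bb y}<2^k.
\end{equation}

\begin{lemma}\label{lem:two}
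There are $\bb u,\bb v\in\NN_0^{s+1}$ with $\abs{\bb u}=\abs{\bb v}$, $F(\bb u)=-1$ and $F(\bb v)=1$.
\end{lemma}

\begin{proof}
Take $\bb u=m\cdot(0,1,1,2,4,\dots,2^{s-2})$, which means $(0,m)$ if $s=1$. The subset sums of the last $s-1$ edges are the numbers $jm$ with $0\le j<2^{s-1}$, each occurring once. Hence the product telescopes:
\[
F(\bb u)=\prod_{0\le j<2^{s-1}}f(jm)f(jm+m)=f(0)f(2^{s-1}m)=-1.
\]
Take $\bb v=(\abs{\bb u},0,\dots,0)$. Its $2^s$ vertices coincide, so $F(\bb v)=1$.
\end{proof}

Let $Q$ be a power of $2$ larger than both $2\abs{\bb u}$ and $2(s+1)$, and put $B=Q^2$.

\begin{proposition}\label{prop:pair}
If $N,L\in\NN$ and $N\le B^L$, then
\[
\bigg|\sum_{\bb x\in\NN_0^{s+1},\ \abs{\bb x}<N}F(\bb x)\bigg|\le(B^{s+1}-2)^L.
\]
\end{proposition}

\begin{proof}
Expanding all coordinates in base $B$, write each $\bb x$ in the sum uniquely as $\sum_{j<L}B^j\bb d_j$, with digits $\bb d_j\in[B]^{s+1}$. Call the two digits $Q\bb u$ and $Q\bb v$ \emph{special}. At most $(B^{s+1}-2)^L$ of the cubes have no special digit. We show that the others cancel.

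Given a cube $\bb x$ with a special digit, let $j$ be the lowest position of such a digit, and form $\bb x'$ by replacing $\bb d_j$ with the other special digit. Then $\bb x''=\bb x$, and $\abs{\bb x'}=\abs{\bb x}$ because $\abs{\bb u}=\abs{\bb v}$. The two cubes $\bb x,\bb x'$ are
\[
\bb y+QB^j(\bb w+Q\bb z),\qquad \bb w\in\{\bb u,\bb v\},
\]
where $\bb y\in[B^j]^{s+1}$ consists of the digits below position $j$, and $\bb z\in\NN_0^{s+1}$ of those above it. Since $2\abs{\bb y}<2(s+1)B^j<QB^j$ and $2\abs{\bb w}<Q$, two applications of \eqref{eq:QM} give
\begin{equation}\label{eq:factor}
F\big(\bb y+QB^j(\bb w+Q\bb z)\big)=F(\bb y)F(\bb w)F(\bb z).
\end{equation}
Thus $F(\bb x')=-F(\bb x)$.
\end{proof}

\begin{corollary}\label{cor:main}
Define $\eta\in(0,1)$ by $B^{s+1-\eta}=B^{s+1}-2$. Then $\norm{f}_{U^s[N]}^{2^s}\ll N^{-\eta}$.
\end{corollary}

\begin{proof}
The cubes in $\Pi(N)$ with non-negative edges are the $\bb x\in\NN_0^{s+1}$ with $\abs{\bb x}<N$. In particular $\abs{\Pi(N)}\gg N^{s+1}$. The reflection $(x_0,x_i)\mapsto(x_0+x_i,-x_i)$ changes the sign of one edge and only permutes the vertices, and just $O(N^s)$ cubes in $\Pi(N)$ have a zero edge. Therefore
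\[
\sum_{\bb x\in\Pi(N)}F(\bb x)=2^s\sum_{\bb x\in\NN_0^{s+1},\ \abs{\bb x}<N}F(\bb x)+O(N^s).
\]
By Proposition \ref{prop:pair}, with $L$ chosen so that $N\le B^L\le BN$, this is $O(N^{s+1-\eta})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TM}]
We have $t(1)=-1$. If $a<2^k$, then $a+2^kb$ has as many binary digits $\mathtt 1$ as $a$ and $b$ together, so $t$ satisfies \eqref{eq:qm}. Corollary \ref{cor:main} gives the claim with $c=\eta/2^s$.
\end{proof}

\section{Rudin-Shapiro sequence}\label{sec:RS}

The factor $2$ in the condition in \eqref{eq:qm} was included for the sake of this case.

\begin{proof}[Proof of Theorem \ref{thm:RS}]
We have $r(3)=-1$. If $k\ge1$ and $2a<2^k$, then in the binary expansion of $a+2^kb$ a zero in position $k-1$ separates the digits of $a$ from those of $b$. Each block $\mathtt{11}$ lies on one side of this zero, so $r$ satisfies \eqref{eq:qm}, the case $k=0$ being trivial. Corollary \ref{cor:main} applies again.
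\end{proof}

\begin{remark}
Let $S\subset\NN$ be non-empty, and let $f_S(n)=(-1)^{\nu}$, where $\nu$ counts the maximal runs of $\mathtt 1$'s in $n$ whose length lies in $S$. The same reasoning shows that Corollary \ref{cor:main} applies to $f_S$. The odd numbers give $f_S=t$, and the even numbers give $f_S=r$. Distinct sets give distinct sequences, so all but countably many of the $f_S$ are not automatic.
\end{remark}

\section{Closing remarks}\label{sec:End}

We end with two by-products of the argument. The first is an explicit exponent, for which it pays to choose a smaller cube in Lemma \ref{lem:two}.

\begin{proposition}
Theorems \ref{thm:TM} and \ref{thm:RS} hold with $c=(32s)^{-2s-2}$.
\end{proposition}

\begin{proof}
Splitting an edge $2h$ into two edges $h,h$ raises the dimension of a cube by one and preserves its sign, since $f(n)f(n+h)^2f(n+2h)=f(n)f(n+2h)$. Let $q$ be the power of $2$ with $s\le q<2s$. Start from the negative one-dimensional cube $(0,qm)$, where $m\in\{1,3\}$, and split an edge longer than $m$, $s-1$ times in succession. Such an edge exists as long as there are fewer than $q$ edges. We obtain $\bb u$ with $F(\bb u)=-1$ and $\abs{\bb u}\le3q$, so we may take $Q=8q<16s$. Then
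\[
\frac{\eta}{2^s}=\frac{-\log(1-2Q^{-2s-2})}{2^{s+1}\log Q}\ge\frac{(16s)^{-2s-2}}{2^s\log(16s)}\ge(32s)^{-2s-2}.\qedhere
\]
\end{proof}

This exponent has size $2^{-O(s\log s)}$. For comparison, the exponent given in \cite{Tou} for the analogous Thue-Morse average over $[2^L]^{s+1}$ is $2^{-(2+o(1))s^2}$. We do not expect ours to be close to optimal.

The second by-product is that the base, the length of the separating run of zeros and the restriction to signs are all inessential. For complex $f$, the factors in \eqref{eq:F} with $\omega_1+\dots+\omega_s$ odd are conjugated, as usual.

\begin{proposition}\label{prop:general}
Let $q\ge2$ and $g\ge0$ be integers. Suppose that $f\colon\NN_0\to\CC$ satisfies $\abs f=1$, and that $f(a+q^kb)=f(a)f(b)$ whenever $q^ga<q^k$. Then for each $s\in\NN$, either $\norm f_{U^s[N]}=1$ for all $N$, or $\norm f_{U^s[N]}=O(N^{-c})$ for some $c>0$.
\end{proposition}

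\begin{proof}
A reflection now conjugates $F$, so the first alternative holds if $F=1$ on $\NN_0^{s+1}$. Otherwise pick $\bb u\in\NN_0^{s+1}$ with $F(\bb u)\ne1$, and put $\bb v=(\abs{\bb u},0,\dots,0)$, so that $F(\bb v)=1$. Let $Q$ be a power of $q$ larger than $q^g\max(\abs{\bb u},s+1)$, and let $B=Q^2$. Then \eqref{eq:factor} holds at every position $j$, so changing any digit $Q\bb v$ into $Q\bb u$ multiplies $F$ by $F(\bb u)$.

Put two cubes in $[B^L]^{s+1}$ in the same class if they differ only at positions where both have a special digit. Then $\abs{\bb x}$ is constant on each class. There are $\binom Li(B^{s+1}-2)^{L-i}$ classes with $i$ special positions, and the sum of $F$ over each of them has modulus $\lambda^i$, where $\lambda=\abs{1+F(\bb u)}<2$. Hence Proposition \ref{prop:pair} holds with the bound $(B^{s+1}-2+\lambda)^L$. We conclude as in Corollary \ref{cor:main}, replacing the sum over $\abs{\bb x}<N$ by its real part.
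\end{proof}

For example, let $\pi$ be a binary word which begins and ends with $\mathtt 1$, and let $f(n)=(-1)^\nu$, where $\nu$ counts the occurrences of $\pi$ in $n$. These are the pattern counting sequences discussed at the end of \cite{Kon}. Proposition \ref{prop:general} applies with $q=2$ and with $g$ the length of $\pi$. The cube $\bb u$ of Lemma \ref{lem:two}, with $m$ the number whose expansion is $\pi$, excludes the first alternative. Thus these sequences too satisfy $\norm f_{U^s[N]}=O(N^{-c})$ for every $s$.

\end{document}
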